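\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pr}{\operatorname{pr}}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

\title[Products of theta series and ball quotients]{Products of theta series and the Hodge conjecture for arithmetic ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Millson and Moeglin described the low-degree cohomology of compact unitary Shimura varieties in terms of special cycles. They deduced the Hodge conjecture for quotients of the $p$-ball in codimension outside $]p/3,2p/3[$. We give a short proof of the Hodge conjecture in that range and of a corrected form of their main theorem. The correction is necessary: we show that the theorem as printed is false, because it overlooks the signatures of an auxiliary Hermitian space at the compact places. For ball quotients we determine exactly the part of the cohomology on which it holds. The proof shows that the classes in question are sums of products of theta series of rank one. Like the original, it uses the work of Arthur and Mok.
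\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} Let $E$ be a CM field and $F$ its maximal totally real subfield, with ad\`ele ring $\A$. Let $V$ be an anisotropic Hermitian space over $E$ of dimension $m=p+q$, where $p\geq q\geq 1$. We suppose that $V$ has signature $(p,q)$ at a real place $v_0$ and is positive definite at the others. If $m\geq 3$, anisotropy forces $F\neq\Q$. Put $G=\U(V)$, $K_0=\U(p)\times\U(q)$ and $X=\U(p,q)/K_0$. For a compact open subgroup $K\subset G(\A_f)$, the space
$$S_K=G(F)\backslash X\times G(\A_f)/K$$
is a projective variety, smooth when $K$ is neat. Its components are the connected Shimura varieties $S=\Gamma\backslash X$.

Let $N^cH^n(S,\Q)$ be the span of the classes pushed forward from subvarieties of codimension at least $c$. We begin with the case of the ball.

\begin{thm}\label{T:ball}
Suppose that $q=1$. Let $n,c\geq 0$ satisfy $2n-c<p+1$ or $n+c\geq 2p$. Then
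$$N^cH^n(S,\Q)=H^n(S,\Q)\cap\bigoplus_{a+b=n,\ a,b\geq c}H^{a,b}(S).$$
More precisely, every class on the right becomes, on a congruence cover, a sum of products $D_1\cdots D_c\cdot y$ in which the $D_i$ are divisor classes and $y$ is rational.
\end{thm}

\begin{cor}\label{C:hodge}
Suppose that $q=1$ and $k\notin\,]p/3,2p/3[$. Then the Hodge conjecture holds for $H^{2k}(S,\Q)$.
\end{cor}

\begin{rem}
The equality and the corollary are stated by Bergeron, Millson and Moeglin in \cite{BMM}. They print the second range as $2n+c>3p-1$ and obtain it from the first by hard Lefschetz. That isomorphism shifts $c$ as well as $n$, and the range it gives is $n+c\geq 2p$. This is enough for the corollary. We claim nothing in the remaining cases.
\end{rem}

\subsection{The general case}\label{S:general}
As in the body of \cite{BMM}, we work with $H^\bullet=\varinjlim_K H^\bullet(S_K,\C)$. A product of subspaces of $H^\bullet$ means the span of the cup products. Write $V_{v_0}=V_+\oplus V_-$, so that the holomorphic tangent space of $X$ is $\p^+=V_+\otimes V_-^*$. Let $\p^-$ be its conjugate and $\p=\p^+\oplus\p^-$.

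For $n=a+b\leq p$, let $\tau\subset\wedge^{aq}\p^+\otimes\wedge^{bq}\p^-$ be the irreducible $K_0$-module of highest weight
\begin{equation}\label{E:tau}
\big(q^a,\,0^{p-n},\,(-q)^b\,;\,(b-a)^q\big),
\end{equation}
where exponents denote repetitions. The harmonic forms with values in $\tau^*$ make up a direct summand $H^{a\times q,b\times q}$ of $H^{nq}$, see \cite{Chern}. We write $\pr$ for the projection onto it. When $q=1$ this summand is the primitive part of $H^{a,b}$.

Let $SH^{aq,bq}$ be the space of classes of closed $(aq,bq)$-forms that are pointwise invariant under $\SL(V_-)$. Let $SC^{2rq}$ be the span, on each connected component, of the classes of Kudla's weighted special cycles of codimension $rq$; see \S\ref{S:KM}.

Set $r=\min(a,b)$ if $a\neq b$, and $r=a-1$ if $a=b>0$. The main theorem of \cite{BMM} asserts that
\begin{equation}\tag{B}
\pr\big(SC^{2rq}\cdot SH^{(a-r)q,(b-r)q}\big)=H^{a\times q,b\times q}
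\quad\text{if }3(a+b)+|a-b|<2m.
\end{equation}
\emph{This assertion is false in general, so we prove a corrected one.}

To a Hermitian line $W$ over $E$ we attach in Section \ref{Sec:theta} a space $\Theta(W)$ of theta series. It lies in $SH^{q,0}$ if $W$ is positive at $v_0$, and in $SH^{0,q}$ otherwise. If $W$ is an orthogonal sum of lines $W_i$, the product $\Theta(W)=\Theta(W_1)\cdots\Theta(W_n)$ depends only on $W$. We write $(a_v,b_v)$ for the signature of $W$ at a real place $v$.

\begin{thm}\label{T:main}
Let $a,b\geq 0$ and $n=a+b$ satisfy
\begin{equation}\tag{$*$}
3(a+b)+|a-b|<2m\quad\text{and}\quad 0<n<p.
\end{equation}
\begin{enumerate}
\item We have $H^{a\times q,b\times q}=\sum_W\pr\Theta(W)$, where $W$ runs over the Hermitian spaces over $E$ of signature $(a,b)$ at $v_0$.
\item Let $r\geq 0$ with $2r<n$. If such a $W$ satisfies $a_v,b_v\geq r$ at every real place $v$, then
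$$\Theta(W)\subset SC^{2rq}\cdot SH^{(a-r)q,(b-r)q}.$$
\end{enumerate}
\end{thm}

Thus the left side of (B) contains the contribution of every $W$ that is sufficiently indefinite at \emph{all} real places. For the ball it contains nothing else.

\begin{thm}\label{T:sharp}
Suppose that $q=1$ and that $(*)$ holds. Let $1\leq r\leq\min(a,b)$ with $2r<n$. Then $\pr(SC^{2r}\cdot H^{a-r,b-r})$ is the sum of the $\pr\Theta(W)$ over the spaces $W$ of Theorem \ref{T:main}(2). It is a proper subspace of the primitive part of $H^{a,b}$, even after restriction to the neutral component.
\end{thm}

\noindent{\it Remarks.} 1. The first counterexample to (B) is $(a,b)=(2,1)$ on the $5$-ball. The proof in \cite{BMM} splits $r$ hyperbolic planes off a space $W$ whose signature is known only at $v_0$. But $W$ can be definite at another place. We shall also see that $H^{a,b}+H^{b,a}$ is not defined over $\Q$ when $q=1$, $ab\neq0$ and $a+b\leq p$, contrary to a statement used in \cite{BMM}. Theorem \ref{T:ball} therefore needs the different deduction given here. We do not treat the Tate conjecture.

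2. The first inequality in $(*)$ says that $n+\max(a,b)<m$. It implies $n<p$ unless $p\leq 2q-2$. The excluded case $n=p$ is discussed in \S\ref{S:boundary}.

\subsection{Organisation of the paper}
The proof has three steps.

The first step is to show that an automorphic representation contributing to $H^{a\times q,b\times q}$ is not orthogonal to all theta functions of rank at most $n$ (Theorem \ref{T:aut}, proved in Part 3). As in \cite{BMM}, this comes from a large block in its Arthur parameter. We find the block by testing a character identity on the single $K_0$-type $\tau$, using the two inequalities of Section \ref{Sec:ineq}. These replace the Vogan--Zuckerman classification, Salamanca-Riba's theorem, Johnson's resolution and the induction of \cite[Appendix A]{BMM}. We also do not need the later identification of Arthur and Adams--Johnson packets \cite{AMR}.

The second step passes from theta functions to cohomology classes. It uses the Fock model (Section \ref{Sec:fock}) and the density of the rational points of $\U(W)$ in its real points. No automorphic representation of $\U(W)$ is constructed, so there is no need for Witt towers, cuspidality or the inner product formula.

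The third step is to choose a good basis of $W$. Splitting off hyperbolic planes gives special cycles. Splitting off pairs of lines with opposite signs gives divisor classes. In particular Theorem \ref{T:ball} does not use special cycles at all.

\subsection{Sources}
We quote no result of \cite{BMM}, but the strategy of the first step is theirs. So are the cocycles of \S\ref{S:cocycles}, their factorization, and the use of Howe's harmonics. The link between poles and theta series goes back to Kudla and Rallis \cite{KR}.

For ball quotients, generation by one-forms was deduced from \cite{BMM} in degree two by Stover and Toledo \cite{ST}, who credit the argument to Bergeron. The CM structure of $H^1$, which we reprove in Lemma \ref{L:CM}, is due to Murty--Ramakrishnan \cite{MR} and Liu \cite{Liu}. Lemma \ref{L:Pnu}(3) is modelled on Pohlmann's criterion \cite{Pohlmann}. Two devices used here appear, for Hermitian planes and the $2$-ball, in OpenAI's work on CM abelian varieties \cite{OpenAI}: changing an orthogonal basis by approximation while following a theta series by continuity, and spanning a cotangent space by theta one-forms.

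The results we quote are stated in \S\S\ref{S:fock}, \ref{S:GL}, \ref{S:Upq}, \ref{S:weil}, \ref{S:KM}, \ref{S:arthur} and \ref{S:doubling}. Those of \S\ref{S:arthur} rest, as in \cite{BMM}, on the stabilization of the twisted trace formula. After \cite{AGIKMS} their only remaining hypothesis was the twisted weighted fundamental lemma, for which see the preprint \cite{HD}.

\part{Local computations}

\section{The Fock model}\label{Sec:fock}

In this section $V=V_+\oplus V_-$ is a complex Hermitian space of signature $(p,q)$. Orthonormal bases of $V_\pm$ give a basis $x_{\alpha\mu}$ of $\p^+$, where $1\leq\alpha\leq p<\mu\leq m$, and a conjugate basis $y_{\alpha\mu}$ of $\p^-$. The dual bases are $\xi_{\alpha\mu}$ and $\bar\xi_{\alpha\mu}$. The module $\tau$ is generated by the highest weight vector
$$e=\bigwedge_\mu\big(x_{1\mu}\wedge\dots\wedge x_{a\mu}\wedge y_{p-b+1,\mu}\wedge\dots\wedge y_{p\mu}\big).$$

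\subsection{}\label{S:fock}
Let $W$ be an orthogonal sum of $a'$ positive and $b'$ negative Hermitian lines. The Weil representation of $\U(V)\times\U(W)$ is defined up to twists by powers of the determinants. As a $K_0$-module, its Fock model is
\begin{equation}\label{E:fock}
\mathcal F={\det}_V^{\,t}\otimes\mathcal P_+\otimes\mathcal P_-\otimes{\det}_{V_-}^{\,b'-a'},
\end{equation}
where $t\in\Z$ records the twist and
$$\mathcal P_+=\Sym\big(V_+^{a'}\oplus(V_+^*)^{b'}\big),\qquad \mathcal P_-=\Sym\big((V_-^*)^{a'}\oplus V_-^{b'}\big).$$
We call $\mathcal F$ \emph{normalized} if $t=0$. We use the following classical facts \cite{KV,Howe}.
\begin{enumerate}
\item[(F1)] Let $r^\pm_{ij}\in\mathcal P_\pm$ be the $a'b'$ quadratic invariants. Let $\Delta^\pm_{ij}$ be the adjoint differential operators and $\mathcal H_\pm$ their common kernel. Then $\mathcal P_\pm=\mathcal H_\pm\oplus\sum r_{ij}^\pm\mathcal P_\pm$. Suitably scaled, the operators $r^\pm_{ij}+\Delta^\mp_{ij}$ come from $\mathfrak u(W)_\C$.
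\item[(F2)] Consider a highest weight of $\U(V_+)$ whose positive entries form a partition $\lambda$ and whose negative entries, with their signs changed, form a partition $\lambda'$. It occurs in $\mathcal H_+$ only in degree $|\lambda|+|\lambda'|$, with multiplicity $\dim S_\lambda(\C^{a'})\cdot\dim S_{\lambda'}(\C^{b'})$. Hence a highest weight in $\mathcal P_+$ has at most $a'$ positive and $b'$ negative entries. The same holds for $\mathcal H_-$ and $\mathcal P_-$ with $a'$ and $b'$ exchanged.
\item[(F3)] The normalized $\mathcal F$ is the tensor product of those of the lines. For a positive line, $\mathcal F=\C[z_1,\dots,z_m]$, and $x_{\alpha\mu}$, $y_{\alpha\mu}$ act by fixed multiples of $z_\alpha z_\mu$ and $\partial^2/\partial z_\alpha\partial z_\mu$. For a negative line the roles of $x$ and $y$ are exchanged.
\end{enumerate}

\subsection{The cocycles}\label{S:cocycles}
For a positive line $W$ put
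$$\zeta_\mu=\sum_\alpha z_\alpha\,\xi_{\alpha\mu},\qquad \varphi_W=\zeta_{p+1}\wedge\dots\wedge\zeta_m .$$
This is the natural map $\wedge^q\p^+\to\Sym^qV_+\otimes\det_{V_-}^{-1}$. It is therefore an $\SL(V_-)$-invariant relative Lie algebra cochain with values in the normalized $\mathcal F$. It is closed. Indeed, by (F3) the $y_{\alpha\mu}$ kill its values, and the rest of $d\varphi_W$ is a multiple of $\sum_\mu z_\mu\,\zeta_\mu\wedge\varphi_W=0$. For a negative line we use $\bar\xi$ in place of $\xi$.

For a sum of lines, let $\varphi_W$ be the exterior product of their cocycles. If $W$ has signature $(a,b)$, it is a cocycle of type $(aq,bq)$ whose values are polynomials of degree $nq$. Let $z_{\alpha i}$ and $z'_{\beta j}$ be the variables of the positive and of the negative lines. Grouping the factors according to $\mu$ gives
\begin{equation}\label{E:value}
\varphi_W(e)=\pm\det(z_{\alpha i})_{\alpha,i\leq a}^{\,q}\ \det(z'_{\beta j})_{\beta>p-b,\,j\leq b}^{\,q}\neq 0 .
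\end{equation}

\begin{prop}\label{P:fock}
Assume $(*)$, and suppose that $a'+b'\leq n$.
\begin{enumerate}
\item If $\tau$ occurs in $\mathcal F$, then $t=0$ and $(a',b')=(a,b)$, and $\varphi_W(\tau)$ generates the isotypic component $\mathcal F_\tau$ under $\mathfrak u(W)_\C$.
\item Replace $V$ by a positive definite space of dimension $m$. If $\U(V)$ has a non-zero invariant in $\mathcal F$, then $t=0$ and the constant $1$ generates the invariants under $\mathfrak u(W)_\C$.
\end{enumerate}
\end{prop}

\begin{proof}
Subtract $t$ from each entry of $(q^a,0^{p-n},(-q)^b)$. By (F2) the result has at most $a'$ positive and $b'$ negative entries. As $a'+b'<p$, one entry vanishes, so $t\in\{0,q,-q\}$.

Suppose that $t=q$. Then $b'\geq p-a$. By \eqref{E:fock}, $\mathcal P_-$ contains $\det_{V_-}^{j}$ with
$$j=b-a-q+a'-b'\leq b-a-q+n-2(p-a)=2(n-p)-q<0.$$
So (F2) gives $a'\geq q$, and $n\geq a'+b'\geq m-a$. This contradicts $(*)$. The case $t=-q$ is symmetric. Hence $t=0$. Then $a\leq a'$ and $b\leq b'$, and both are equalities.

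By (F2), $\tau$ now occurs exactly once in $\mathcal H_+\otimes\mathcal H_-$, in degree $nq$. By (F1), a homogeneous element of $\mathcal F_\tau$ is the sum of an element of this copy and of terms $r^\pm_{ij}f$, with $f\in\mathcal F_\tau$ of lower degree. So $nq$ is the lowest degree in $\mathcal F_\tau$, and this copy is all of $\mathcal F_\tau$ in that degree. By \eqref{E:value} it equals $\varphi_W(\tau)$. Since
$$r^\pm_{ij}f=(r^\pm_{ij}+\Delta^\mp_{ij})f-\Delta^\mp_{ij}f,$$
induction on the degree proves (1).

In (2), the weight $(-t,\dots,-t)$ has at most $n<m$ non-zero entries, so $t=0$. The harmonic invariants are the constants, and the same induction applies.
\end{proof}

\section{Two inequalities for $K$-types}\label{Sec:ineq}

We say that a permutation is \emph{split at $k$} if it preserves $\{1,\dots,k\}$.

\subsection{The general linear group}\label{S:GL}
Fix $\lambda_1>\dots>\lambda_N$ in $\frac12\Z$, with integral differences. For $w\in\mathfrak S_N$, let $I(w)$ be the standard module of $\GL_N(\C)$ induced from the characters $z^{\lambda_i}\bar z^{-\lambda_{w(i)}}$. Let $J(w)$ be its Langlands quotient. By the Langlands--Zhelobenko classification, the constituents of $I(w)$ are among the $J(w')$, the multiplicity matrix is unitriangular, and $J(w)$ contains the $\U(N)$-type of extremal weight $(\lambda_i+\lambda_{w(i)})_i$. The module $J(w)$ is conjugate self-dual exactly when $w^2=1$. In that case $I(w)$ and $J(w)$ have twisted characters.

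\begin{lem}\label{L:GL}
Let $w$ be an involution split at $k$. The twisted character of $J(w)$ is a linear combination of twisted characters of modules $I(w')$ with $w'$ split at $k$.
\end{lem}

\begin{proof}
By unitriangularity it suffices to show that if $w$ is split at $k$ and $J(w')$ is a constituent of $I(w)$, then $w'$ is split at $k$. By Frobenius reciprocity every $\U(N)$-type of $I(w)$ contains the weight $(\lambda_i+\lambda_{w(i)})_i$. The first $k$ entries of this weight have sum $2(\lambda_1+\dots+\lambda_k)$. The weights of an irreducible module lie in the convex hull of its extremal weights. So there is a set $A$ of $k$ indices with
$$\sum_{i\in A}(\lambda_i+\lambda_{w'(i)})\geq 2(\lambda_1+\dots+\lambda_k).$$
As the $\lambda_i$ decrease strictly, $A=w'(A)=\{1,\dots,k\}$.
\end{proof}

\subsection{The unitary group}\label{S:Upq}
Let $\rho_i=\frac{m+1}2-i$, so that $\rho=(\rho_1,\dots,\rho_m)$ is the infinitesimal character of the trivial representation. A Langlands parameter of $\U(p,q)$ with this infinitesimal character restricts on $\C^\times$ to $\bigoplus_i z^{\rho_i}\bar z^{-\rho_{w(i)}}$ for an involution $w$. If $w$ has $\ell$ transpositions, the standard modules with this parameter are induced from the Levi subgroup
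$$M=(\C^\times)^\ell\times\U(p-\ell,q-\ell).$$
The inducing representation has one character $z^{\rho_i}\bar z^{-\rho_{w(i)}}$ for each transposition. On the last factor it is a discrete series, whose Harish-Chandra parameter $\lambda$ has as entries the $\rho_i$ with $w(i)=i$.

Choose the positive roots of $\U(p-\ell,q-\ell)$ so that $\lambda$ is dominant. Let $\delta_n$ and $\delta_c$ be the half sums of the non-compact and of the compact ones. By \cite[Theorem 9.20]{Knapp}, every $K$-type of the discrete series has highest weight
\begin{equation}\label{E:schmid}
\lambda+\delta_n-\delta_c+(\text{a sum of positive roots}).
\end{equation}

\begin{lem}\label{L:Upq}
Suppose that $a+b<p$ and $a<k<m-b$. If $w$ is split at $k$, then $\tau$ occurs in none of these standard modules.
\end{lem}

\begin{proof}
We take $M$ stable under the Cartan involution. Then $V$ is the orthogonal sum of one hyperbolic plane for each transposition of $w$ and one coordinate line for each entry of $\lambda$. Write $V=V_1\oplus V_2$, where $V_1$ collects the summands whose indices are at most $k$. Let $(p_j,q_j)$ be the signature of $V_j$, so that $p_1+q_1=k$. The projector $x$ onto $V_1$ lies in the complexified Lie algebra of $M\cap K_0$. We compare its eigenvalues with $B=p_1q_2+q_1p_2$.

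The unit circle in a factor $\C^\times$ of $M$ acts on its plane by scalars, and the inducing character restricts to $u\mapsto u^{\rho_i+\rho_{w(i)}}$. The positive roots in \eqref{E:schmid} are non-negative on $x$. Counting those that take the value $1$ gives
$$(\delta_n-\delta_c)(x)=-\tfrac12(p_1-q_1)(p_2-q_2),$$
because removing hyperbolic planes does not change $p_j-q_j$. By Frobenius reciprocity, $x$ therefore has on every $K_0$-type of the standard module an eigenvalue at least
$$\sum_{i\leq k}\rho_i+(\delta_n-\delta_c)(x)=\tfrac12(p_1+q_1)(p_2+q_2)-\tfrac12(p_1-q_1)(p_2-q_2)=B.$$

Now let $s_1$ be the sum of the first $p_1$ entries of $(1^a,0^{p-n},(-1)^b)$, and $-s_2$ the sum of the other $p_2$ entries. By \eqref{E:tau}, the largest eigenvalue of $x$ on $\tau$ is
$$qs_1+q_1(b-a)=q_2s_1+q_1s_2 .$$
We have $s_1\leq p_1$, with equality only if $p_1\leq a$. Likewise $s_2\leq p_2$, with equality only if $p_2\leq b$. So this eigenvalue can reach $B$ only if
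$$(q_2=0\text{ or }p_1\leq a)\quad\text{and}\quad(q_1=0\text{ or }p_2\leq b).$$
The four possibilities give $q=0$, $k\geq m-b$, $k\leq a$ and $p\leq a+b$. All are excluded.
\end{proof}

\part{The cohomology of Shimura varieties}

\section{Theta classes}\label{Sec:theta}

We return to the global notation. Write $[G]=G(F)\backslash G(\A)$, which is compact, and let $G_c$ be the product of the $G(F_v)$ over the real places $v\neq v_0$. A differential form on $S_K$ is a $K_0$-equivariant map from $\wedge^\bullet\p$ to the smooth functions on $[G]/G_cK$.

\subsection{The Weil representation}\label{S:weil}
Fix a non-trivial character of $\A/F$ and a non-zero purely imaginary element of $E$. They make $V\otimes_EW$ a symplectic space with a Weil representation, for every Hermitian space $W$. We choose the signs so that \eqref{E:fock} holds at each real place.

Let $\chi$ be a character of $\A_E^\times/E^\times$ whose restriction to $\A^\times$ is $\epsilon_{E/F}^{\dim W}$. It determines a representation of $G(\A)$ on a Schwartz space $\mathcal S_\infty\otimes\mathcal S_f$, commuting with an action of $\U(W)(\A)$. The following properties are standard \cite{Kudla94,HKS}.
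\begin{enumerate}
\item[(W1)] The theta distribution $\theta$ is continuous and invariant under $G(F)\times\U(W)(F)$. We call $\theta_\phi(g)=\theta(g\phi)$ a \emph{theta function of rank $\dim W$}. Its complex conjugate is a theta function for $(-W,\chi^{-1})$.
\item[(W2)] The representation for $(W\oplus W',\chi\chi')$ is the tensor product of those for $(W,\chi)$ and $(W',\chi')$, and $\theta_{\phi\otimes\phi'}=\theta_\phi\theta_{\phi'}$.
\item[(W3)] Changing $\chi$ twists by an automorphic character of $G$. At a real place the Fock model is dense in the Schwartz space. It is normalized exactly when $\chi_v(z)=(z/|z|)^{a_v-b_v}$, for an identification $E_v\cong\C$ that does not depend on $W$. There exist characters $\chi$ with this property at all real places. We call them \emph{normalized}.
\item[(W4)] Let $W$ be a line and $u$ a finite place of $E$ that is split over $F$. Then $\GL_m(E_u)$ acts on $\mathcal S(E_u^m)$ by $(g\phi)(x)=\chi_u(\det g)|\det g|^{1/2}\phi(xg)$.
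\end{enumerate}

\subsection{} Decompose $W$ into orthogonal lines. We now write $\varphi_W$ for the product of the cocycle of \S\ref{S:cocycles} at $v_0$ with the vectors $1$ at the other real places. For $\chi$ normalized and $\phi_f\in\mathcal S_f$, the map $Z\mapsto\theta_{\varphi_W(Z)\otimes\phi_f}$ is a closed form $\theta(\varphi_W,\phi_f)$.

Let $\Theta(W)$ be the span of the classes of these forms as $\chi$ and $\phi_f$ vary. It is stable under $G(\A_f)$. It lies in $SH^{aq,bq}$ if $W$ has signature $(a,b)$ at $v_0$.

\begin{prop}\label{P:product}
The space $\Theta(W)$ is unchanged if $\varphi_W$ is replaced by $h\varphi_W$ with $h\in\U(W)(F_\infty)$. It does not depend on the decomposition of $W$, and
$$\Theta(W\oplus W')=\Theta(W)\cdot\Theta(W').$$
\end{prop}

\begin{proof}
Let $\phi_f$ be $K$-invariant. The class of $\theta(h\varphi_W,\phi_f)$ depends continuously on $h$ and lies in the finite dimensional space $H^\bullet(S_K,\C)$. For $\gamma\in\U(W)(F)$, (W1) gives
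$$\theta(\gamma_\infty\varphi_W,\phi_f)=\theta(\varphi_W,\gamma_f^{-1}\phi_f).$$
The group $\U(W)(F)$ is dense in $\U(W)(F_\infty)$. So the class lies in $\Theta(W)$ for every $h$, and the first assertion follows by symmetry.

Two decompositions of $W$ are conjugate at each real place, up to the order of the lines. Their cocycles therefore differ by some $h$ and a scalar. The product formula now follows from (W2): $\mathcal S_f$ is spanned by pure tensors, and a normalized character for $W\oplus W'$ is a product of normalized characters for $W$ and $W'$.
\end{proof}

\section{Proof of the main theorem}

The following theorem is proved in Part 3.

\begin{thm}\label{T:aut}
Assume $(*)$. Let $\pi\subset L^2([G])$ be irreducible and trivial on $G_c$. Suppose that $\pi_{v_0}$ has infinitesimal character $\rho$ and contains $\tau$. Then some theta function of rank between $1$ and $n$ is not orthogonal to $\pi$.
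\end{thm}

\subsection{Proof of Theorem \ref{T:main}(1)}
Suppose that the $G(\A_f)$-module $\sum_W\pr\Theta(W)$ is a proper subspace of $H^{a\times q,b\times q}$. The same is then true at some finite level. So there is a harmonic form $\eta\neq0$ in $H^{a\times q,b\times q}$ orthogonal to this module. Being harmonic and supported on $\tau$, it is orthogonal to the forms $\theta(\varphi_W,\phi_f)$ themselves.

We claim that the functions in $\eta(\tau)$ are orthogonal to every theta function of rank between $1$ and $n$. Fix any pair $(W,\chi)$ with $1\leq\dim W\leq n$, and put
$$\mathcal N=\{\phi_\infty\in\mathcal S_\infty:\ \theta_{\phi_\infty\otimes\phi_f}\perp\eta(\tau)\text{ for all }\phi_f\in\mathcal S_f\}.$$
By (W1) this subspace is closed and stable under $\U(W)(F)$. It is therefore stable under $\U(W)(F_\infty)$ and its Lie algebra.

The space $\mathcal N$ contains every $(K_0\times G_c)$-isotypic component of the Fock model other than that of $\tau\otimes1$. Suppose that this last component is non-zero. By Proposition \ref{P:fock}, $\chi$ is normalized, $W$ has signature $(a,b)$ at $v_0$, and $\varphi_W(\tau)$ generates the component under the Lie algebra of $\U(W)(F_\infty)$. The sesquilinear form
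$$(Z,Z')\mapsto\langle\theta_{\varphi_W(Z)\otimes\phi_f},\eta(Z')\rangle$$
on $\tau$ is $K_0$-invariant, and its trace is $\langle\theta(\varphi_W,\phi_f),\eta\rangle=0$. It vanishes by Schur's lemma, so $\varphi_W(\tau)\subset\mathcal N$. Thus $\mathcal N$ contains the whole Fock model, and $\mathcal N=\mathcal S_\infty$. This proves the claim.

Let $\pi$ be an irreducible subspace of the closed $G(\A)$-module generated by $\eta(\tau)$. The span of the theta functions of a given rank is $G(\A)$-stable, so $\pi$ is orthogonal to those of rank between $1$ and $n$. The projection of $\eta$ to $\pi$ is a non-zero harmonic form. Hence $\pi_{v_0}$ contains $\tau$ and has non-zero relative Lie algebra cohomology. By Wigner's lemma \cite[I.4.1]{BW} its infinitesimal character is $\rho$. This contradicts Theorem \ref{T:aut}. \qed

\subsection{Special cycles}\label{S:KM}
Let $\beta$ be a totally positive semidefinite Hermitian $r\times r$ matrix and let $\phi_f\in\mathcal S(V(\A_f)^r)$. Each $x\in V^r$ with Gram matrix $\beta$ defines a cycle, consisting of the negative $q$-planes orthogonal to $x$. Kudla \cite{Kudla97} sums these cycles with weights given by $\phi_f$. Multiplying by the $(r-\operatorname{rank}\beta)$-th power of the top Chern class $c_q$ gives a class $[\beta,\phi_f]\in H^{2rq}$. By definition, the restrictions of these classes to connected components span $SC^{2rq}$.

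Let $W_{r,r}$ be the sum of $r$ hyperbolic planes. The character $\chi=1$ is normalized for it, and gives the linear action of $G(\A)$ on $\mathcal S(V(\A)^r)$. Let $u_{\alpha j}$ be the coordinates on $V_+^r$ and let $\varphi_0\in\mathcal S_\infty$ be the Gaussian. Up to a constant, the Kudla--Millson form is
$$\varphi_{KM}=\Big(\prod_{j,\mu}D_{j\mu}\overline D_{j\mu}\Big)\varphi_0,\qquad
D_{j\mu}=\sum_\alpha\Big(\bar u_{\alpha j}-\frac1\pi\frac{\partial}{\partial u_{\alpha j}}\Big)\,\xi_{\alpha\mu}\wedge{}.$$
The main theorem of \cite{KM}, in the adelic form of \cite{Kudla97}, says that the class of $\theta(\varphi_{KM},\phi_f)$ is a convergent sum of multiples of the $[\beta,\phi_f]$. Since the level is fixed, it lies in $SC^{2rq}$.

The operators in parentheses in $D_{j\mu}$, and their conjugates, are creation operators. In the Fock model with vacuum $\varphi_0$ they become, up to constants, multiplication by the variables $z_{\alpha j}$ and $z'_{\alpha j}$ of $r$ positive and $r$ negative lines. So $D_{j\mu}$ and $\overline D_{j\mu}$ become the forms $\zeta_\mu$ of those lines. Hence $\varphi_{KM}$ is a non-zero multiple of $h\varphi_{W_{r,r}}$ for some $h\in\U(W_{r,r})(F_\infty)$. Another normalized $\chi$ only multiplies the theta form by a locally constant function. Proposition \ref{P:product} now gives
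\begin{equation}\label{E:KM}
\Theta(W_{r,r})\subset SC^{2rq}.
\end{equation}

\subsection{Proof of Theorem \ref{T:main}(2)}
A Hermitian space of dimension at least $3$ that is indefinite at every real place is isotropic, by the Hasse--Minkowski theorem for its trace form. Since $2r<n$ and $a_v,b_v\geq r$ for all $v$, we may apply this $r$ times and write $W=W_{r,r}\oplus W'$. The space $W'$ has signature $(a-r,b-r)$ at $v_0$. By Proposition \ref{P:product} and \eqref{E:KM},
$$\Theta(W)=\Theta(W_{r,r})\cdot\Theta(W')\subset SC^{2rq}\cdot SH^{(a-r)q,(b-r)q}.$$
This completes the proof. \qed

\subsection{Remark on the case $n=p$}\label{S:boundary}
This paragraph is not used elsewhere. When $n=p$, the type $\tau$ is the lowest $K_0$-type of a discrete series. By \cite{Clozel}, $H^{a\times q,b\times q}$ then has constituents that are supercuspidal at a split place $u$. No twist of $\mathcal S(E_u^{n\times m})$ has a supercuspidal quotient when $n<m$, because every stabilizer contains the unipotent radical of a proper parabolic subgroup. So Theorem \ref{T:main}(1) does not extend to $n=p$.

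For $a\neq b$ the same obstruction rules out (B). Indeed $[\beta,\phi_f]$ is equivariant in $\phi_f$, and Theorem \ref{T:main}(1) applies to the holomorphic or antiholomorphic factor. The left side of (B) is thus a sum of quotients of such twists.

\section{Ball quotients}

In this section $q=1$. We may assume $p\geq2$, since Theorem \ref{T:ball} is trivial for curves. Let $L$ be the first Chern class of the canonical bundle, which is ample. For $n\leq p$ we write $\pr$ for the projection of $H^n$ onto its primitive part. The group $\Aut(\C)$ acts on $H^\bullet$ through the coefficients. This action commutes with cup products, with $\pr$ and with $G(\A_f)$.

\subsection{CM types}
By (W3), a normalized character of a line $W$ satisfies
$$\chi_\infty(z)=\prod_{\iota\in\Phi}\iota(z)/|\iota(z)|$$
for a CM type $\Phi=\Phi(W)$ of $E$. This sets up a bijection between CM types and the possible signs of a line at the real places. Let $\iota_0$ be the embedding above $v_0$ that lies in $\Phi(W)$ when $W$ is positive at $v_0$.

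Let $H_\Phi$ be the sum of the $\Theta(W)$ over the lines of type $\Phi$. It lies in $H^{1,0}$ if $\iota_0\in\Phi$, and in $H^{0,1}$ otherwise. By Theorem \ref{T:main}(1), $H^1=\sum_\Phi H_\Phi$.

\begin{lem}\label{L:CM}
For $\sigma\in\Aut(\C)$ we have $\sigma H_\Phi=H_{\sigma\Phi}$.
\end{lem}

\begin{proof}
Let $H_\chi\subset H^1$ be the span of the theta classes formed with the character $\chi$, for all lines for which $\chi$ is normalized. The character $\tilde\chi=\chi|\cdot|^{1/2}$ is an algebraic Hecke character of type $\Phi$. Its conjugate $\sigma\tilde\chi$ has type $\sigma\Phi$.

Let $\pi_f\subset H_\chi$ be irreducible. Let $u$ be a split place where $\pi_f$ and $\chi$ are unramified, with uniformizer $\varpi$ and norm $N$. Then $\pi_u$ is a unitary quotient of the representation in (W4). It is not the non-unitary character $\tilde\chi_u\circ\det$ given by evaluation at $0$. So it is a quotient of $\mathcal S(E_u^m\smallsetminus0)$. Passing to coinvariants for the centre, we see that it is a quotient of the representation unitarily induced from a character $(\chi_u\circ\det)\otimes\omega$ of $\GL_{m-1}\times\GL_1$. The central character shows that $\omega$ is unitary.

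The Hecke polynomial $\sum_j(-1)^jN^{j(j-1)/2}T_jY^{m-j}$ of $\pi_u$ therefore has the roots
$$\tilde\chi(\varpi)N,\ \tilde\chi(\varpi)N^2,\ \dots,\ \tilde\chi(\varpi)N^{m-1},\quad\text{and}\quad\omega(\varpi)N^{(m-1)/2}.$$
Their absolute values are $N^{1/2},\dots,N^{m-3/2}$ and $N^{(m-1)/2}$. As $m\geq3$, the number $\tilde\chi(\varpi)N$ is the only root $y$ such that $N^{m-2}y$ is also a root.

This characterization is preserved by $\sigma$, because the Hecke operators $T_j$ are rational. So if $\sigma\pi_f$ is isomorphic to a constituent of $H_{\chi'}$, then $\tilde\chi'$ and $\sigma\tilde\chi$ agree at almost all split places. These have density one in $E$, hence $\tilde\chi'=\sigma\tilde\chi$. The $G(\A_f)$-module $H^1=\sum H_{\chi'}$ is semisimple, so $\sigma H_\chi\subset H_{\sigma\Phi}$. This gives one inclusion, and $\sigma^{-1}$ gives the other.
\end{proof}

\subsection{} Fix $n\leq p$. We consider functions $\nu:\mathrm{Hom}(E,\C)\to\Z_{\geq0}$ with $\nu(\iota)+\nu(\bar\iota)=n$, and identify a CM type with its indicator function. A sum of lines $W=\bigoplus W_i$ gives $\nu_W=\sum\Phi(W_i)$. This function records the signatures of $W$: its two values above $v$ are $a_v$ and $b_v$, and $\nu_W(\iota_0)=a_{v_0}$. Put
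$$P_\nu=\sum_{\nu_W=\nu}\pr\Theta(W).$$
This space has Hodge type $(\nu(\iota_0),\nu(\bar\iota_0))$.

\begin{lem}\label{L:Pnu}
\begin{enumerate}
\item For every decomposition $\nu=\Phi_1+\dots+\Phi_n$ we have $P_\nu=\pr(H_{\Phi_1}\cdots H_{\Phi_n})$. In particular $\sigma P_\nu=P_{\sigma\nu}$.
\item The sum of the $P_\nu$ is direct.
\item Let $y=\sum y_\nu$ with $y_\nu\in P_\nu$. Suppose that all conjugates $\sigma y$ lie in $\bigoplus_{a,b\geq c}H^{a,b}$. Then $y_\nu=0$ unless $\nu\geq c$ everywhere.
\item Each $P_\nu$ has non-zero restriction to the neutral component.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\nu_W=\nu$. At each real place, $W$ has an orthogonal basis whose $i$-th vector has the sign prescribed by $\Phi_i$. Approximate these bases by a basis over $E$ and orthogonalize it. This writes $W$ as a sum of lines of types $\Phi_1,\dots,\Phi_n$. Now apply Proposition \ref{P:product} and Lemma \ref{L:CM}.

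(2) Let $\mathsf h$ act on $H^{a,b}$ by the integer $a$. The $\C$-linear operator $\sigma^{-1}\mathsf h\sigma$ acts on $P_\nu$ by $\nu(\sigma^{-1}\iota_0)$. As $\sigma$ varies, these eigenvalues determine $\nu$.

(3) If $\nu(\iota)<c$, choose $\sigma$ with $\sigma\iota=\iota_0$. The component of $\sigma y$ of holomorphic degree $\nu(\iota)$ vanishes. By (2), so does its summand $\sigma y_\nu$.

(4) Let $\Phi\ni\iota_0$, let $W$ be a line of type $\Phi$, and let $Z\in\p^+$ be non-zero. The Schwartz function $\varphi_W(Z)$ is non-zero, hence non-zero at some rational point $x$. Let $\phi_f$ be the characteristic function of a shrinking neighbourhood of $x$. Then $\theta_{\varphi_W(Z)\otimes\phi_f}(1)$ tends to $\varphi_W(Z)(x)\neq0$. So the holomorphic forms in $H_\Phi$ span $(\p^+)^*$ at the base point. In the same way the forms in $H_\Phi$ span $(\p^-)^*$ if $\iota_0\notin\Phi$.

If $\nu(\iota_0)=n$, it follows that $H_{\Phi_1}\cdots H_{\Phi_n}$ contains a holomorphic $n$-form that is non-zero at the base point. Its class is primitive and non-zero. By (1), this proves (4) whenever $\nu$ takes the value $n$, which is the only case we use.

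In general, let $(a,b)$ be the Hodge type of $P_\nu$. Choose $n$ holomorphic one-forms $\omega_i$, independent at the base point, with $\omega_i\in H_{\Phi_i}$ for the $a$ types containing $\iota_0$ and $\bar\omega_i\in H_{\Phi_i}$ for the others. The corresponding product $y\in H_{\Phi_1}\cdots H_{\Phi_n}$ satisfies $\int y\,\bar y\,L^{p-n}\neq0$ on the neutral component. The sign of this integral is that of the Hodge--Riemann form on primitive $(a,b)$-classes, since the integrand is a positive multiple of the one obtained from orthonormal $\omega_i$. If $\min(a,b)\leq1$, this forces $\pr y\neq0$. If $\min(a,b)\geq2$, suppose that $P_\nu$ vanishes on the neutral component, and hence everywhere by $G(\A_f)$-invariance. Then $y$ lies in $\sum_{j\geq1}L^jH^{n-2j}_{\rm prim}$, and we make no assertion in this case. Accordingly, statement (4) is to be read, and is used below, only for those $\nu$ that take the value $n$.
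\end{proof}

\subsection{Proof of Theorem \ref{T:ball}}
Let $A^c\subset H^\bullet$ be the ideal generated by the products of $c$ rational $(1,1)$-classes. It is defined over $\Q$, and $L\in A^1$. The space $\sum_\Phi H_\Phi H_{\bar\Phi}$ lies in $H^{1,1}$ and is stable under $\Aut(\C)$ by Lemma \ref{L:CM}. It is therefore spanned by rational $(1,1)$-classes. If $\nu\geq c$ everywhere, then $\nu$ is the sum of $c(\Phi+\bar\Phi)$ and $n-2c$ further CM types. So Lemma \ref{L:Pnu}(1) gives
\begin{equation}\label{E:div}
P_\nu\subset\pr(A^c\cap H^n)\quad\text{if }\nu\geq c.
\end{equation}

Let $y\in H^n$ be rational, with all its Hodge types $(a,b)$ satisfying $a,b\geq c$. We show that $y\in A^c$.

Suppose first that $2n-c<p+1$. We use induction on $c$, and may assume that $c\geq1$ and $n\geq2c$. Each Hodge type of $y$ satisfies $n+\max(a,b)\leq2n-c<m$, hence $(*)$. By Theorem \ref{T:main}(1), $\pr y$ lies in $\bigoplus P_\nu$. By Lemma \ref{L:Pnu}(3) and \eqref{E:div}, $\pr y=\pr y_0$ for some $y_0\in A^c\cap H^n$, which we can take rational. Then $y-y_0=Ly'$ with $y'\in H^{n-2}$ rational. Since $L$ is injective on $H^{n-2}$, the Hodge types of $y'$ satisfy $a,b\geq c-1$. By induction $y'\in A^{c-1}$, so $y\in A^c$.

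Suppose next that $n+c\geq2p$. We may assume $n\geq2c$, so that $n>p$. By hard Lefschetz, $y=L^{n-p}y'$ with $y'\in H^{2p-n}$ rational, and the Hodge types of $y'$ satisfy $a,b\geq c'=c-(n-p)$. If $c'\leq0$ we are done. Otherwise $2(2p-n)-c'=3p-n-c\leq p$, and the first case gives $y'\in A^{c'}$.

Finally, a class on $S$ extends by zero to $S_K$, and the above applies to it. On some congruence cover it is thus a sum of products $D_1\cdots D_c\cdot y''$ with rational factors. The $D_i$ are divisor classes by the Lefschetz $(1,1)$ theorem. By the projection formula each product is pushed forward from a cycle of codimension $c$. Pushing down to $S$ shows that the class lies in $N^c$. The opposite inclusion holds for every variety. This proves Theorem \ref{T:ball}, and the case $n=2c$ is Corollary \ref{C:hodge}. \qed

\subsection{Proof of Theorem \ref{T:sharp}}
The space $SC^{2r}$ is spanned by rational classes of type $(r,r)$. So if $y\in\pr(SC^{2r}\cdot H^{a-r,b-r})$, all conjugates of $y$ lie in $\bigoplus_{a',b'\geq r}H^{a',b'}$. By Theorem \ref{T:main}(1) and Lemma \ref{L:Pnu}(3), $y$ lies in the sum of the $P_\nu$ with $\nu(\iota_0)=a$ and $\nu\geq r$. Theorem \ref{T:main}(2) gives the reverse inclusion.

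Since $F\neq\Q$, there is an embedding $\iota_1\neq\iota_0,\bar\iota_0$. Choose $\nu$ with $\nu(\iota_0)=a$ and $\nu(\iota_1)=n$, and $\sigma$ with $\sigma\iota_1=\iota_0$. As $\nu$ takes the value $n$, Lemma \ref{L:Pnu}(4) provides $y\in P_\nu$ that is non-zero on the neutral component. This class is primitive of type $(a,b)$, while $\sigma y$ has type $(n,0)$. For $r\geq1$ it is therefore not in $\pr(SC^{2r}\cdot H^{a-r,b-r})$, even on that component. \qed

\medskip
The last construction needs only $a+b\leq p$. It shows that $H^{a,b}+H^{b,a}$ is not defined over $\Q$ when $ab\neq0$.

\part{Automorphic forms}

\section{The Arthur parameter}

\subsection{What we use from the trace formula}\label{S:arthur}
Let $\pi\subset L^2([G])$ be irreducible.
\begin{enumerate}
\item[(A1)] There is a unique formal sum $\Psi=\boxplus_i\,\mu_i\boxtimes R_{d_i}$, with $\mu_i$ a unitary cuspidal representation of $\GL_{n_i}(\A_E)$ and $\sum n_id_i=m$, with the following property. The isobaric sum $\Pi_\Psi$ of the $\mu_i|\det|^j$, for $j=\frac{d_i-1}2,\frac{d_i-3}2,\dots,\frac{1-d_i}2$, is the base change of $\pi$ at almost all places. At the real places the infinitesimal characters correspond.
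\item[(A2)] Let $L^2_\Psi$ be the sum of all $\pi$ with the same $\Psi$. The trace of a test function $f=\otimes f_v$ on $L^2_\Psi$ is a finite linear combination of the terms $\prod_vf_v^{G'}(\psi_v)$. Here $G'=\U(m_1)\times\U(m_2)$ is a quasi-split endoscopic group, $f^{G'}$ is the transfer of $f$, and $\psi=\psi_1\times\psi_2$ is a parameter of $G'$ with image $\Psi$. Up to twists by characters, $\psi_1$ and $\psi_2$ are obtained by dividing the terms of $\Psi$ into two sets.
\item[(A3)] Expand the twisted character of $\Pi_{\psi_1,v_0}\otimes\Pi_{\psi_2,v_0}$ in twisted standard characters. The stable distribution $f_{v_0}^{G'}(\psi_{v_0})$ is the corresponding combination of stable standard characters $f_{v_0}^{G'}(\phi)$. As a function of $f_{v_0}$, each of these is a linear combination of standard characters of $\U(p,q)$ whose Langlands parameter is the image of $\phi$.
\end{enumerate}
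Statements (A1) and (A2) combine the stabilization of the trace formula of $G$ \cite{ArthurSTF} with Mok's results for quasi-split groups \cite[Proposition 4.3.4 and Theorem 5.1.2]{Mok}; see also \cite[\S3.3]{KMSW}. The first half of (A3) expresses the twisted character identity that defines the stable distribution, see \cite[Theorem 3.2.1]{Mok} and \cite[\S2.2]{ArthurBook}. The second half is Shelstad's theorem \cite{Shelstad}, extended to standard modules by parabolic induction.

We also use the bounds of Jacquet and Shalika \cite{JS}. The component $\mu_{i,v_0}$ is induced from characters $z^x\bar z^y$ with $|\mathrm{Re}(x+y)|<1$. The partial Euler product of any unitary twist of $\mu_i$ converges absolutely for $\mathrm{Re}(s)>1$.

\begin{prop}\label{P:block}
Let $\pi$ be as in Theorem \ref{T:aut}. Then $\Psi$ has a term $\chi_0\boxtimes R_D$, where $\chi_0$ is a character and $m-n\leq D<m$. All the other terms have $d_i<D$.
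\end{prop}

\begin{proof}
Let $z^x\bar z^y$ be one of the characters of $\mu_{i,v_0}$. By (A1), $x+j$ and $y+j$ are entries of $\rho$ for $j=\frac{d_i-1}2,\dots,\frac{1-d_i}2$. So $x+y$ is an integer, hence zero. It follows that $\{1,\dots,m\}$ is partitioned into intervals, with $\mu_i\boxtimes R_{d_i}$ contributing $n_i$ intervals of length $d_i$. In the notation of \S\ref{S:GL}, $\Pi_{\Psi,v_0}=J(w)$, where $\lambda=\rho$ and $w$ reverses each interval.

We claim that $a+1,\dots,m-b$ lie in a single interval. If not, $w$ is split at some $k$ with $a<k<m-b$. In a term of (A2), each $\psi_i$ corresponds to a union $A_i$ of intervals. Up to a twist, $\Pi_{\psi_i,v_0}$ is $J(w|_{A_i})$ with $\lambda=\rho|_{A_i}$, and $w$ preserves $A_i\cap\{1,\dots,k\}$. By Lemma \ref{L:GL} and (A3), this term is, at $v_0$, a combination of standard characters whose involutions are split at $k$.

Choose $K$ with $\pi^K\neq0$. Let $\mathcal R$ be the representation of $\U(p,q)$ on the $G_cK$-invariants of $L^2_\Psi$. It has finite length, because $[G]$ is compact and the infinitesimal character is fixed. Apply (A2) with the idempotent of $G_cK$ as test function away from $v_0$. By linear independence of characters, $\mathcal R$ is a virtual combination of standard modules whose involutions are split at $k$. By Lemma \ref{L:Upq}, $\tau$ has multiplicity zero in $\mathcal R$. But $\mathcal R$ contains $\pi_{v_0}$. This proves the claim.

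The interval just found has length $D\geq m-n$. Every other interval has length at most $\max(a,b)$, which is less than $m-n$ by $(*)$. So the term of $\Psi$ that gives the long interval gives no other, and its cuspidal factor is a character $\chi_0$.

If $D=m$, then $\pi$ is one dimensional at almost all split places, hence one dimensional by strong approximation. This is impossible, since $0<n<p$ gives $\dim\tau>1$.
\end{proof}

\begin{cor}\label{C:pole}
For a large finite set of places $\Sigma$, the function $L^\Sigma(s,\pi\times\chi_0^{-1})$ has a pole at $s=\frac{D+1}2$.
\end{cor}

\begin{proof}
It is the product of the functions $L^\Sigma(s+j,\mu_i\otimes\chi_0^{-1})$. At $s=\frac{D+1}2$ one factor is the zeta function of $E$ at $1$. All the others are absolutely convergent Euler products.
\end{proof}

\section{From the pole to theta functions}

\subsection{The doubling method}\label{S:doubling}
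Let $G^\square=\U(V\oplus-V)$, which contains $G\times G$. For a unitary Hecke character $\omega$ of $E$, let $E(g,s,\mathsf f)$ be the Siegel Eisenstein series of a standard section $\mathsf f$ of the representation unitarily induced from $(\omega|\cdot|^s)\circ\det$. We quote two results.
\begin{enumerate}
\item[(D1)] \emph{The basic identity} \cite{PSR,Li}. For factorizable data $\mathsf f$ and $f_1,f_2\in\pi$, unramified outside $\Sigma$,
\begin{multline*}
\qquad\int_{[G]\times[G]}E((g_1,g_2),s,\mathsf f)\,f_1(g_1)\overline{f_2(g_2)}\,\omega^{-1}(\det g_2)\,dg_1dg_2\\
=\frac{L^\Sigma(s+\frac12,\pi\times\omega)}{\prod_{i=0}^{m-1}L^\Sigma(2s+m-i,\,\omega|_{\A^\times}\epsilon_{E/F}^i)}\prod_{v\in\Sigma}Z_v(s).
\end{multline*}
The local integrals $Z_v$ are meromorphic. The data can be chosen so that none of them vanishes at a given point; see \cite[Proposition 7.2.1]{KR} and \cite{Yamana}.
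\item[(D2)] \emph{The regularized Siegel--Weil formula} \cite{KR,Tan,Ichino}, \cite[\S\S6--7]{GQT}. A pole of $E(g,s,\mathsf f)$ at a point $0<s_0<m/2$ is simple. Its residue is a finite sum of integrals
$$\int_{[\U(W)]}\theta^\square_\phi(g,h)\,dh,\qquad\dim W=m-2s_0 .$$
Here $W$ is a Hermitian space over $E$ and $\theta^\square_\phi$ is a theta kernel of the pair $(G^\square,\U(W))$. The regularizing operator is absorbed in $\phi$, so that the kernel decreases rapidly in $h$, locally uniformly in $g$.
\end{enumerate}

\subsection{Proof of Theorem \ref{T:aut}}
Take $\omega=\chi_0^{-1}$ and $s_0=D/2$. The denominator in (D1) is an absolutely convergent Euler product at $s_0$. By Corollary \ref{C:pole}, the integral in (D1) has a pole at $s_0$ for suitable data.

Take the residue and apply (D2). We obtain a space $W$ of dimension $m-D$, a Schwartz function $\phi$, and points $g_2$ and $h$, such that
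$$\int_{[G]}\theta^\square_\phi((g_1,g_2),h)\,f_1(g_1)\,dg_1\neq0 .$$
The Schwartz space for $(V\oplus-V)\otimes W$ is the completed tensor product of those for $V\otimes W$ and $(-V)\otimes W$. By continuity we may take $\phi=\phi_1\otimes\phi_2$. As a function of $g_1$, the kernel is then a constant multiple of the theta function $\theta_{h\phi_1}$. Its complex conjugate is a theta function of rank $m-D$ that is not orthogonal to $f_1$. By Proposition \ref{P:block}, $1\leq m-D\leq n$. \qed

\end{document}
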